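# BOOSTING WITH EARLY STOPPING: A SHORT PROOF OF CONSISTENCY

Claude

*Autonomous unpublished manuscript*

Boosting builds an additive predictor by greedy minimization of an empirical loss, and it is regularized by stopping early. Zhang and Yu proved that, with restricted step-sizes, this procedure is consistent for the usual convex losses.

This paper gives a short, self-contained proof of their theorem at full strength. Numerical convergence is obtained without gradients, by finding a step that is uphill and reflecting it. Uniform convergence is obtained from a single two-point inequality, which does the work of both symmetrization and contraction. Their rates of convergence are also recovered, with one term fewer.

**1. Introduction.** This paper concerns the consistency of boosting for binary classification. Boosting [3, 4] adds one basis function at a time to a predictor, each time choosing the one that lowers the empirical risk most. A long run can overfit, so the question is whether a run that is stopped early approaches the best possible risk as the sample grows.

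Several answers are available. Jiang [5] and Bartlett and Traskin [2] studied the classification error of AdaBoost. Lugosi and Vayatis [9] replaced early stopping by a constraint on the weights. Zhang and Yu [15] treated a range of losses, approximate greedy steps and data-dependent stopping rules. Their Theorem 3.1 is the result that we prove again here. It combines a numerical convergence analysis with a uniform convergence bound.

The numerical analysis in [15] uses the averaging method of [1, 6, 14]. For each loss, the risk is composed with an auxiliary function so that the result is convex with bounded second derivatives. A Taylor expansion is then averaged over a representation of a reference function. Shorter arguments have since appeared for related algorithms. Temlyakov [12] bounds the gain of a greedy step through the dual norm of the gradient. Richtárik and Qian [11, Theorem 3.1] compare each step with the points of a norm ball, again through the gradient, and choose weights that make the resulting recursion telescope.

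The uniform convergence bound in [15] follows [7]. It quotes two results: symmetrization with an independent second sample [13, Lemma 2.3.1], and the contraction principle for Rademacher processes [8, 10].

The shortest proof that we can assemble from these sources therefore has five parts: the smoothness of the transformed risks, the gradient estimate, the telescoping sum, symmetrization and contraction. We keep the telescoping sum, which is that of [11], and replace the other four parts by two elementary observations.

The first observation is that an *uphill* basis function is easy to find. Moving away from a better predictor raises a convex risk, and the maximum of a convex function over a convex hull is its maximum over the generating points. A bound on the second difference of the scalar loss then shows that the opposite step goes down by almost as much. No risk functional is differentiated, and no transformed risk has to be convex. Second differences and the restriction to a sublevel set also occur in [12], where they serve to derive a gradient inequality.

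The second observation is that a centered loss term can be replaced directly by a Rademacher term. We borrow the term-by-term induction and the two-point comparison from the usual proof of the contraction principle [8, 10]. Taking an expectation between the two suprema in that comparison makes symmetrization unnecessary. We have not seen either shortcut elsewhere.

Sections 2 and 3 state the algorithm and the results. The whole consistency proof consists of Sections 4 and 5.1 and the check of the losses in Section A.1. It quotes no result from the papers above. Rates are derived in Section 5.2.

**2. The boosting procedure.** Let $S$ be a nonempty set of measurable real functions with $S=-S$ and $|g(x)|\le 1$ for all $g\in S$ and all $x$. For $f\in\operatorname{span}(S)$, let $\|f\|_1$ be the infimum of $\sum_j|w_j|$ over finite representations $f=\sum_j w_jg_j$ with $g_j\in S$. Then $|f(x)|\le\|f\|_1$. Moreover,

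$$\|f\|_1<1\quad\Longrightarrow\quad f\in\operatorname{conv}(S).\tag{1}$$

To see this, absorb the signs of the $w_j$ into the $g_j$ and divide the unused weight equally between some $g$ and $-g$.

Let $(X_1,Y_1),\dots,(X_m,Y_m)$ be i.i.d. copies of $(X,Y)$, where $Y=\pm1$. For a loss $\phi$, the true and empirical risks are

$$Q(f)=E\,\phi(Yf(X)),\qquad \hat Q(f)=\frac1m\sum_{i=1}^m\phi(Y_if(X_i)).$$

ALGORITHM 2.1 (Greedy boosting). Fix $f_0\in\operatorname{span}(S)$, tolerances $\varepsilon_k\ge0$, and closed sets $\Lambda_k\subset\mathbb R$ with $0\in\Lambda_k=-\Lambda_k$. Start from $\hat f_0=f_0$. For $k=0,1,\dots$, put $\hat f_{k+1}=\hat f_k+\hat\alpha_k\hat g_k$, where $\hat\alpha_k\in\Lambda_k$ and $\hat g_k\in S$ are such that

$$\psi(\hat Q(\hat f_{k+1}))\le\psi(\hat Q(\hat f_k+\alpha g))+\varepsilon_k\qquad\text{for all }\alpha\in\Lambda_k,\ g\in S.\tag{2}$$

The increasing function $\psi$ sets the scale on which the tolerance is measured. We write $h_k=\sup\Lambda_k$, which will always be finite. Thus $\pm h_k\in\Lambda_k$ and $\|\hat f_{k+1}-\hat f_k\|_1\le h_k$.

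**3. Assumptions and main statistical results.**

3.1. *Assumptions for the numerical analysis.*

ASSUMPTION 3.1. The loss $\phi:\mathbb R\to[0,\infty)$ is convex, and for each $H>0$ there is a $C$ such that

$$\phi(u+a)+\phi(u-a)\le2\phi(u)+Ca^2(1+\phi(u))\qquad(u\in\mathbb R,\ |a|\le H).\tag{3}$$

The function $\psi$ is concave, strictly increasing and unbounded above. It is defined on $(0,\infty)$, or on $[0,\infty)$ if $\phi$ has a zero.

All five pairs $(\phi,\psi)$ of [15] satisfy this assumption; see Section A.1.

ASSUMPTION 3.2. The quantities $f_0$, $\Lambda_k$ and $\varepsilon_k$ are fixed in advance, and

$$\sum_k\varepsilon_k<\infty,\qquad\sum_kh_k=\infty,\qquad\sum_kh_k^2<\infty.$$

3.2. *Notation for the statistical analysis.* Let $\gamma_\phi(\beta)$ be a Lipschitz constant of $\phi$ on $[-\beta,\beta]$. Let $\sigma,\sigma_1,\dots,\sigma_m$ be independent uniform signs, independent of the data. The Rademacher complexity of $S$ is

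$$R_m(S)=E\sup_{g\in S}\frac1m\sum_{i=1}^m\sigma_ig(X_i).$$

As in [15], the estimators and suprema whose expectations we take are understood to be measurable.

3.3. *Main statistical results.* The theorems are numbered as in [15]. The first is the consistency theorem.

THEOREM 3.1. *Let Assumptions 3.1 and 3.2 hold. Let $k_m\in\mathbb N$ and $\beta_m$ be nonrandom, with $k_m\to\infty$ and $\gamma_\phi(\beta_m)\beta_mR_m(S)\to0$. Stop Algorithm 2.1 at any step $\hat k$, possibly depending on the sample, for which $\hat k\ge k_m$ and $\|\hat f_{\hat k}\|_1\le\beta_m$. Then*

$$\lim_{m\to\infty}E\,Q(\hat f_{\hat k})=\inf_{f\in\operatorname{span}(S)}Q(f).$$

The next two theorems give rates, and they do not use Assumptions 3.1 and 3.2. In both, $f_0=0$, $\psi(u)=u$, and the algorithm runs for $n\ge1$ steps. The numbers $n$ and $h_k>0$ are nonrandom but may depend on $m$. We put $s_k=\sum_{i<k}h_i$ and $\beta=s_n$. The reference function $\bar f\in\operatorname{span}(S)$ is arbitrary, and $b=\|\bar f\|_1$.

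THEOREM 3.2. *For the logistic loss, suppose that $R_m(S)\le C_S/\sqrt m$, $h_k=h\le1/\sqrt m$ and $\varepsilon_k\le h^2/2$. Then*

$$E\,Q(\hat f_n)\le Q(\bar f)+\frac{(2C_S+1)\beta}{\sqrt m}+\frac b{b+\beta}.$$

THEOREM 3.3. *Let $\phi\ge0$ be convex and let $M$ be nondecreasing. Suppose that for every sample $\hat Q$ has a gradient, and that for all $f\in\operatorname{span}(S)$ and $g\in S$ the map $a\mapsto\hat Q(f+ag)$ is twice differentiable, with second derivative at $0$ at most $M(\|f\|_1)$. If $h_k$ is nonincreasing and $\varepsilon_k\le h_k^2M(s_{k+1})/2$, then*

$$E\,Q(\hat f_n)\le Q(\bar f)+2\gamma_\phi(\beta)\beta R_m(S)+\frac{b\,\phi(0)}{b+\beta}+M(\beta)\min_{1\le\ell\le n}\Big[\frac{b+s_\ell}{b+\beta}\,\ell h_0^2+(n-\ell)h_\ell^2\Big].$$

The corresponding bounds in [15] contain the additional terms $(b+1)/\sqrt m$ and $\phi(-b)/\sqrt m$, respectively.

**4. Preparatory results.** We need to know that boosting makes $\hat Q$ small, and that $Q$ does not exceed $\hat Q$ by much on a ball. We take these in turn.

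4.1. *Numerical convergence.* Assumptions 3.1 and 3.2 are in force. The first lemma says that the greedy step gains almost as much as any step of size $h_k$ loses.

LEMMA 4.1. *There are a constant $B$ and a summable sequence $e_k\ge0$, independent of $m$ and of the sample, such that $\hat Q(\hat f_k)\le B$ for all $k$ and*

$$\hat Q(\hat f_{k+1})+\hat Q(\hat f_k+h_kg)\le2\hat Q(\hat f_k)+e_k\qquad\text{for all }g\in S.\tag{4}$$

PROOF. Taking $\alpha=0$ in (2) gives $\psi(\hat Q(\hat f_k))\le\psi(\hat Q(f_0))+\sum_j\varepsilon_j$. Since $\hat Q(f_0)\le\max_{|u|\le\|f_0\|_1}\phi(u)$ and $\psi$ increases to infinity, a suitable $B>0$ exists.

By concavity, every chord of $\psi$ to the left of $B$ has slope at least $c=\psi(B+1)-\psi(B)>0$. Hence (2) with $\alpha=-h_k$ gives

$$\hat Q(\hat f_{k+1})\le\hat Q(\hat f_k-h_kg)+\varepsilon_k/c.$$

(There is nothing to prove unless $\hat Q(\hat f_k-h_kg)<\hat Q(\hat f_{k+1})$, and then both values are at most $B$.) Averaging (3) over the sample, with $H=\sup_kh_k$, gives

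$$\hat Q(\hat f_k-h_kg)+\hat Q(\hat f_k+h_kg)\le2\hat Q(\hat f_k)+C(1+B)h_k^2.$$

Add the two inequalities and put $e_k=\varepsilon_k/c+C(1+B)h_k^2$. □

We now apply (4) to the direction that points *away* from a reference function.

LEMMA 4.2. *For each $\bar f\in\operatorname{span}(S)$ there is a sequence $\delta_n\downarrow0$, independent of $m$ and of the sample, such that $\hat Q(\hat f_n)\le\hat Q(\bar f)+\delta_n$ for all $n$.*

PROOF. Fix $t_0>\|f_0-\bar f\|_1$, and put $t_{k+1}=t_k+h_k$ and $\Delta_k=\hat Q(\hat f_k)-\hat Q(\bar f)$. Since $\|\hat f_k-\bar f\|_1<t_{k+1}$, the function

$$v=(\hat f_k-\bar f)/t_{k+1}$$

lies in $\operatorname{conv}(S)$ by (1). The left side of (4) is convex in $g$, so (4) also holds for $g=v$. The points $\bar f$, $\hat f_k$ and $\hat f_k+h_kv$ lie on a line in this order, so convexity gives

$$\hat Q(\hat f_k+h_kv)\ge\hat Q(\hat f_k)+h_k\Delta_k/t_{k+1}.$$

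Substituting in (4), we get

$$\Delta_{k+1}\le\Delta_k-h_k\Delta_k/t_{k+1}+e_k.\tag{5}$$

That is, $t_{k+1}\Delta_{k+1}\le t_k\Delta_k+t_{k+1}e_k$. Summing over $k<n$ yields

$$\Delta_n\le\frac{t_0}{t_n}\Delta_0+\sum_{k<n}\frac{t_{k+1}}{t_n}e_k.\tag{6}$$

Since $\Delta_0\le B$, we may take $\delta_n=Bt_0/t_n+\sum_{k\ge0}e_k\min(1,t_{k+1}/t_n)$. This decreases to zero by dominated convergence, because $t_n\uparrow\infty$. □

4.2. *Uniform convergence.* The following bound is standard (it is Lemma 4.3 of [15]). We prove it directly.

LEMMA 4.3. *For every $\beta\ge0$,*

$$E\sup_{\|f\|_1\le\beta}\big[Q(f)-\hat Q(f)\big]\le2\gamma_\phi(\beta)\beta R_m(S).$$

PROOF. Write $\gamma=\gamma_\phi(\beta)$ and $L_f=\phi(Yf(X))$. All suprema are over the ball $\|f\|_1\le\beta$. We claim that, for any bounded nonrandom function $W$ on the ball,

$$E\sup_f\big[W(f)+Q(f)-L_f\big]\le E\sup_f\big[W(f)+2\gamma\sigma f(X)\big].\tag{7}$$

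Indeed, for any $f$ and $f'$ in the ball,

$$\begin{aligned}
\big[\tfrac12W(f)-L_f\big]+\big[\tfrac12W(f')+L_{f'}\big]
&\le\tfrac12W(f)+\tfrac12W(f')+\gamma|f(X)-f'(X)|\\
&\le\tfrac12\sup_q\big[W(q)+2\gamma q(X)\big]+\tfrac12\sup_q\big[W(q)-2\gamma q(X)\big].
\end{aligned}$$

The expectation of the last line is the right side of (7). On the left, take the supremum over $f$, then the expectation, and then the supremum over $f'$. The result is

$$E\sup_f\big[\tfrac12W(f)-L_f\big]+\sup_{f'}\big[\tfrac12W(f')+Q(f')\big].$$

A sum of suprema is at least the supremum of the sum, so (7) follows.

Now, for $0\le j\le m$, let

$$V_j=E\sup_f\Big[\sum_{i\le j}2\gamma\sigma_if(X_i)+\sum_{i>j}\big(Q(f)-\phi(Y_if(X_i))\big)\Big].$$

Condition on the variables with index $i\ne j$, and let $W$ be the sum of the terms with $i\ne j$. Then (7) gives $V_{j-1}\le V_j$. Hence

$$m\,E\sup_f\big[Q(f)-\hat Q(f)\big]=V_0\le V_m\le2\gamma\beta\,mR_m(S).$$

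The last step uses $\sum_i\sigma_if(X_i)\le\|f\|_1\sup_{g\in S}\sum_i\sigma_ig(X_i)$, which holds because $S=-S$. □

**5. Consistency and rates of convergence.**

5.1. *Consistency.*

PROOF OF THEOREM 3.1. Fix $\bar f\in\operatorname{span}(S)$. By Lemma 4.2 and the two conditions on $\hat k$,

$$Q(\hat f_{\hat k})\le\hat Q(\bar f)+\delta_{k_m}+\sup_{\|f\|_1\le\beta_m}\big[Q(f)-\hat Q(f)\big].$$

Since $E\,\hat Q(\bar f)=Q(\bar f)$, Lemma 4.3 gives

$$E\,Q(\hat f_{\hat k})\le Q(\bar f)+\delta_{k_m}+2\gamma_\phi(\beta_m)\beta_mR_m(S).$$

The last two terms tend to zero. As $\bar f$ is arbitrary, $\limsup_mE\,Q(\hat f_{\hat k})\le\inf_{\operatorname{span}(S)}Q$. The matching lower bound holds because $\hat f_{\hat k}\in\operatorname{span}(S)$. □

5.2. *Rates.* This subsection is not needed for consistency. Reflection costs a factor of two in the curvature term. To keep the constants of [15], we therefore obtain (5) from the gradient that Theorem 3.3 provides, as in [11, 12].

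PROOF OF THEOREM 3.3. Take $t_0>b$, and define $t_k$, $\Delta_k$ and $v$ as in the proof of Lemma 4.2. Let $D$ be the gradient of $\hat Q$ at $\hat f_k$, viewed as a linear functional. Convexity gives $D(v)\ge\Delta_k/t_{k+1}$. Since $v\in\operatorname{conv}(S)$, some $g\in S$ has $D(g)\ge\Delta_k/t_{k+1}$. By (2) and Taylor's formula,

$$\hat Q(\hat f_{k+1})\le\hat Q(\hat f_k)-h_kD(g)+\tfrac12h_k^2M(s_{k+1})+\varepsilon_k.$$

Thus (5) holds for $k<n$ with $e_k=h_k^2M(\beta)$, and (6) follows. Let $t_0\downarrow b$ and use $\Delta_0\le\phi(0)$ to obtain

$$\Delta_n\le\frac{b\,\phi(0)}{b+\beta}+M(\beta)\sum_{k<n}\frac{b+s_{k+1}}{b+\beta}h_k^2.$$

A term of the sum is at most $h_0^2(b+s_\ell)/(b+\beta)$ if $k<\ell$, and at most $h_\ell^2$ if $k\ge\ell$. Since $\|\hat f_n\|_1\le\beta$, we conclude with Lemma 4.3 as in Section 5.1. □

PROOF OF THEOREM 3.2. For the logistic loss we may take $\gamma_\phi=M=1$, and $\phi(0)\le1$. Apply Theorem 3.3 with $\ell=n$, and note that $nh^2=\beta h\le\beta/\sqrt m$. □

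**6. Conclusion.** The consistency of boosting with early stopping rests on two inequalities. Inequality (4) bounds the gain of the greedy step from below by the loss of any step of size $h_k$, up to a summable error. Because it is convex in the direction, it extends from the basis functions to their convex hull. Inequality (7) exchanges one observation for one random sign. Iterating the first over the boosting steps and the second over the sample proves the theorem.

## APPENDIX

**A.1. Loss function examples.** We verify Assumption 3.1 for the losses of [15], written in terms of the margin $u=yf$. Each is convex and nonnegative, and each $\psi$ below is concave, strictly increasing and unbounded above. It remains to bound the second difference

$$\phi(u+a)+\phi(u-a)-2\phi(u)=\int_0^{|a|}\big[\phi'(u+r)-\phi'(u-r)\big]\,dr,\qquad|a|\le H.$$

A.1.1. *Logistic, least squares and modified least squares.* Here $\phi(u)$ is $\ln(1+e^{-u})$, $\frac12(1-u)^2$ or $\frac12\max(1-u,0)^2$, and $\psi$ is the identity. In each case $\phi'$ is 1-Lipschitz, so the second difference is at most $a^2$.

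A.1.2. *Exponential loss.* Here $\phi(u)=e^{-u}$ and $\psi=\ln$. The second difference equals $2(\cosh a-1)\phi(u)$, which is at most $a^2\cosh(H)\,\phi(u)$.

A.1.3. *The $p$-norm loss, $p\ge2$.* Here $\phi(u)=|1-u|^p$ and $\psi(z)=z^{2/p}/(2(p-1))$. For $|r|\le H$,

$$\phi''(u+r)\le p(p-1)(|1-u|+H)^{p-2}\le p(p-1)(1+H)^{p-2}(1+\phi(u)),$$

which gives (3).

Multiplying a loss by a positive constant preserves (3), and any of these losses may also be paired with the identity in place of $\psi$.
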